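\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\newcommand{\ot}{\otimes}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tr}{Tr}


\begin{document}
\title{The Green Rings of Tame Drinfeld Doubles and Tensor Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

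\begin{abstract}
We determine the Green ring of the Drinfeld double of every finite dimensional pointed Hopf algebra of rank one in characteristic zero, with an arbitrary group of group-like elements. For cocycle deformations of bosonized Nichols algebras, and so for all pointed Hopf algebras over abelian groups, we show that the doubles of higher rank are wild. The computation follows from a theorem on tame finite tensor categories which are braided or of Loewy length three, and in which products of simple objects are semisimple up to projective summands. For these categories we classify the indecomposable objects, decompose all their tensor products, and give generators and relations for the Green ring.
\end{abstract}
\maketitle

\section*{\bf Introduction}

The Green ring of a Hopf algebra records how tensor products of indecomposable modules decompose. In infinite representation type it has mostly been computed one family at a time. Chen \cite{Ch} presented the Green ring of the double $D(H_4)$ of Sweedler's algebra; see also Li and Hu \cite{LH}. The doubles of the Taft algebras were treated by Chen, Mohammed and Sun \cite{CMS} and by Sun, Mohammed, Lin and Chen \cite{SMLC}. Erdmann, Green, Snashall and Taillefer \cite{EGST1, EGST2} found the stable Green rings of the doubles of generalized Taft algebras. Kondo and Saito \cite{KS} decomposed the tensor products over restricted quantum $\mathfrak{sl}_2$.

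Taft algebras are the simplest of the pointed Hopf algebras of rank one, which were classified by Krop and Radford \cite{KR}. Sun and Chen \cite{SC} classified the indecomposable modules over the doubles of Radford algebras. Sun, Chen and Zhang \cite{SCZ} did the same for all rank one algebras with an abelian group, and proved that these doubles are tame. As far as we know, the Green ring has not been determined in this generality, and for nonabelian groups the indecomposable modules have not been classified.

We solve both problems for arbitrary finite groups (Theorem \ref{doubles}). We also show that rank one is the whole tame range for the doubles of pointed Hopf algebras over abelian groups, and more generally for cocycle deformations of bosonized Nichols algebras (Theorem \ref{wild}). The main result (Theorem \ref{main}) needs no Hopf algebra. It gives the Green ring of any tame finite tensor category in characteristic zero which is braided or of Loewy length three, provided that products of simple objects are sums of simple and projective objects. The answer is expressed through the products of simple objects, a finite subgroup $\Gamma\subset GL_2(k)$, and one semisimple monoidal category for each $\Gamma$-orbit in $\mathbb P^1$.

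The method replaces calculations with bases by calculations with equivariant sheaves on $\mathbb P^1$. It is modelled on the correspondence of Bernstein, Gelfand and Gelfand \cite{BGG}, and it uses analogues of Carlson's modules \cite{Ca}. We do not know whether the condition on simple objects is automatic for tame braided categories. We also do not prove wildness for pointed Hopf algebras that are not cocycle deformations of bosonized Nichols algebras; we know of no such algebra in characteristic zero.

Section 1 constructs the group $\Gamma$. Section 2 classifies the indecomposable objects and decomposes their tensor products, and Section 3 derives the presentation of the Green ring. Section 4 treats Drinfeld doubles.

\section{\bf Preliminaries}

The field $k$ is algebraically closed and ${\rm char}(k)\neq2$. Our references are \cite{EGNO} for tensor categories and \cite{ARS} for finite dimensional algebras. Tame means of infinite representation type and not wild.

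\subsection{Green rings and stable categories}

Let $\cC$ be a nonsemisimple finite tensor category. Its Green ring $r(\cC)$ has the classes of indecomposable objects as a $\mathbb Z$-basis, with $[M][N]=[M\ot N]$. Grothendieck rings are denoted by $G_0$. As an abelian category, $\cC$ is the category of modules over a basic self-injective algebra $\Lambda$, whose radical we denote by $J$. If $J^3=0$, then $J^2$ kills every object without projective summands. We write $P(M)$, $I(M)$ and $\Omega^{\pm1}M$ for the projective cover, the injective envelope and the (co)syzygy of $M$. If $Q$ is projective, then $Q\ot M$ and $M\ot Q$ are projective and depend only on the composition factors of $M$.

The stable category $\cT$ is the quotient of $D^b(\cC)$ by the bounded complexes of projectives. It is monoidal and triangulated. Put $\Sigma=\Omega^{-1}\one$, so that $M[n]=M\ot\Sigma^n$. The sign rule for complexes makes $\Sigma$ an object of the Drinfeld centre of $\cT$, with self-braiding $-1$.

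\subsection{The stable Chevalley property}

We say that $\cC$ has the {\it stable Chevalley property} if the tensor product of any two simple objects is a direct sum of simple and projective objects (cf.\ \cite{OU}). We assume this until the end of Section 3. The sums of nonprojective simple objects then form a fusion category $\cS\subset\cT$. Let $d$ be the Frobenius--Perron dimension in $\cS$.

The inclusion $\cS\subset\cT$ has a right adjoint $h$, which sends $M$ to the socle of its nonprojective part. Thus $h(M)=0$ only if $M=0$ in $\cT$. The functor $h$ is cohomological and lax monoidal. By rigidity, $h(S\ot M\ot S')=S\ot h(M)\ot S'$ for $S,S'\in\cS$. Put
$$h^n(M)=h(M[n]),\qquad A_n=h^n(\one),\qquad A=\bigoplus_{n\geq0}A_n,\qquad W=A_1.$$
Then $\Ext^n(S,S')=\Hom_\cS(S,S'\ot A_n)$ for $n\geq 0$.

A morphism from an object of $\cS$ to $h(M)$ is determined by its composite with the counit $h(M)\ra M$. Hence the central structure of $\Sigma^n$ lifts to $A_n$, and $A$ is a graded algebra in the centre $Z(\cS)$. For the same reason, $h^*(M)=\bigoplus_{m\in\mathbb Z}h^m(M)$ is an $A$-bimodule, and the two actions of $A_n$ on $h^m(M)$ differ by the half-braiding and the sign $(-1)^{mn}$. In particular, the multiplication $\mu:W\ot W\ra A_2$ satisfies
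\begin{equation}\label{comm}
\mu\, c_{W,W}=-\mu.
\end{equation}
If $\cC$ is braided, naturality shows that the half-braiding of $W$ equals both $c_{W,-}$ and $c_{-,W}^{-1}$. In that case $W$ lies in the symmetric centre of $\cS$.

\begin{lemma}\label{sep}
The algebra $\Lambda/J^2$ is of finite, tame or wild type according as $d(W)<2$, $d(W)=2$ or $d(W)>2$. If $J^3=0$, the same holds for $\cC$.
\end{lemma}

\begin{proof}
Apart from isolated vertices, the separated quiver of $\Lambda$ is the bipartite graph of multiplication by $W$ on $G_0(\cS)$. The dimensions $d(S)$ form a positive eigenvector with eigenvalue $d(W)$. So in the three cases its components are all Dynkin, all Euclidean, or all wild. Now apply \cite[X.2]{ARS}.
\end{proof}

The next lemma adapts an argument with primitive elements that is familiar for the ordinary Chevalley property \cite{AEG}.

\begin{lemma}\label{braided}
If ${\rm char}(k)=0$ and $\cC$ is braided, then $d(W)$ is an integer and $J^{d(W)+1}=0$.
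\end{lemma}

\begin{proof}
The subcategory $\cW\subset\cS$ generated by $W$ is symmetric. By \cite{De} it has a fibre functor to super vector spaces, so $d(W)$ is an integer.

Call a finite filtration of $M\in\cC$ good if its layers are sums of simple and projective objects. The layers give an object $\gr M\in\cS$. The extensions between adjacent layers give a map $\partial:\gr M\ra\gr M\ot W$ of degree $-1$. A projective summand of a layer lifts to a summand of $M$, and can be removed without changing $(\gr M,\partial)$. Once all of these are removed, $\partial$ is adjoint to the action of $J/J^2$ on the layers. Hence the iterate $\partial^\ell$ vanishes, where $\ell$ is the Loewy length of $\Lambda$. A tensor product of good filtrations is good, and its map $\partial$ is given by the Leibniz rule.

Take $M=I(\one)$ with its socle filtration. Then $\partial$ is injective on all layers but the first, so $\gr M\in\cW$. After applying the fibre functor, $\gr M$ is a module over the tensor algebra $T(W^*)$. This is a Hopf superalgebra with $W^*$ primitive, and its elements of degree at least $\ell$ kill every tensor power of $\gr M$.

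Let $z$ be an even primitive element, homogeneous of positive degree. Suppose that $z^b\neq0=z^{b+1}$ on $\gr M$, with $b\geq1$. Then $z^{\ell b}$ acts on $(\gr M)^{\ot\ell}$ as a nonzero multiple of $(z^b)^{\ot\ell}$, a contradiction. So $z$ acts as zero. This applies to the even elements of $W^*$ and to the anticommutators of its odd elements. Thus the action factors through an exterior algebra on at most $d(W)$ generators, and $I(\one)$ has at most $d(W)+1$ layers.

Finally, let $S$ be simple and not projective. Removing the projective summands from the layers of $I(\one)\ot S$ leaves an injective object which contains $S$ and has at most $d(W)+1$ semisimple layers. It contains $I(S)$.
\end{proof}

\begin{lemma}\label{koszul}
Suppose that $J^3=0$ and $d(W)=2$. Then the kernel $E$ of $\mu$ is invertible, $A=T(W)/(E)$, and $d(A_n)=n+1$.
\end{lemma}

\begin{proof}
The object $\Sigma=I(\one)/\one$ has socle $W$. It is not simple, since otherwise $W=\Sigma$ would be invertible. Its top $E$ is invertible by \cite[6.4]{EGNO}. So there is a triangle $W\ra\Sigma\ra E\ra W[1]$, which gives an exact sequence
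$$\cdots\ra E\ot A_{n-1}\ra W\ot A_n\ra A_{n+1}\xrightarrow{\ b_n\ }E\ot A_n\ra\cdots.$$
Now $\Sigma=I(\one)/J^2I(\one)$ is a projective $\Lambda/J^2$-module. If a map $\Omega^nS\ra\Sigma$, with $S$ simple, has nonzero composite to $E$, then it is surjective, hence split, hence an isomorphism. Therefore $b_n=0$ unless $\Sigma^{n+1}$ is simple, in which case $d(A_{n+1})=1$.

In particular $b_0=0$. If $b_0=\dots=b_{n-1}=0$, then $d(A_j)=j+1$ for $j\leq n$, and $d(A_{n+1})\geq2(n+1)-n>1$. So $b_n=0$ for all $n\geq 0$. The map $E\ot A_{n-1}\ra W\ot A_n$ is, up to sign, the inclusion $E\subset W\ot W$ followed by multiplication. The lemma follows.
\end{proof}

\subsection{Kleinian categories}

For a finite group $\Gamma\subset GL_2(k)$ containing $-1$, let $\Rep(\Gamma,-1)$ be its category of representations with the super braiding, the parity being the action of $-1$. We call $\cC$ {\it Kleinian} if it has the stable Chevalley property, $J^3=0$, and the following holds. There are such a group $\Gamma$, of order invertible in $k$, and a braided tensor functor $\Rep(\Gamma,-1)\ra Z(\cS)$ which sends the natural representation to $W$.

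We omit this functor from the notation. By \eqref{comm} and Lemma \ref{koszul}, $E$ is then the determinant representation and $A$ is the ordinary polynomial algebra ${\rm Sym}(W)$.

\begin{proposition}\label{klein}
Let ${\rm char}(k)=0$, and let $\cC$ be tame with the stable Chevalley property. If $\cC$ is braided, or if $J^3=0$, then $\cC$ is Kleinian.
\end{proposition}

\begin{proof}
By Lemmas \ref{sep} and \ref{braided}, we have $J^3=0$ and $d(W)=2$ in both cases. Let $\cW\subset Z(\cS)$ be the fusion subcategory generated by $W$. Its simple objects occur in the powers $W^{\ot j}$, of dimension $2^j$. A Frobenius--Perron dimension is at least the absolute value of each of its conjugates, so all the summands have integer dimension. Hence $\cW$ has a spherical structure with $\dim=d$, and the resulting twist $\theta$ has finite order \cite[8.18, 9.5, 9.6]{EGNO}.

By \eqref{comm}, $c=c_{W,W}$ acts by a scalar $q$ on $E$ and by $-1$ on the quotient $A_2$. Since $c^2=\theta_{W\ot W}(\theta_W\ot\theta_W)^{-1}$, the scalar $q$ is a root of unity. We have
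$$q-3=\Tr(c)=\Tr(\theta_W),$$
and the right side is a sum of two roots of unity. Comparing absolute values gives $q=1$ and $\theta_W=-1$. So $c^2=1$, and $\cW$ is symmetric. By \cite{De}, $\cW\simeq\Rep(\Gamma,u)$ for a finite group $\Gamma$, where the parity element $u$ acts as $\theta$. The generator $W$ is a faithful representation of dimension two, and $u$ acts on it by $-1$.
\end{proof}

\section{\bf The tensor products of indecomposable objects}

In this section and the next, $\cC$ is Kleinian. Call a graded $\Gamma$-module {\it even} if $-1$ acts in degree $n$ by $(-1)^n$, and {\it odd} if it acts by $(-1)^{n+1}$. On even modules, such as $A$, the Koszul sign cancels the super sign. So ordinary commutative algebra with even modules can be transported to $\cS$. We regard graded right $A$-modules in $\cS$ as bimodules by means of the half-braiding and the Koszul sign. For $h^*(M)$ this is the bimodule structure of Section 1.

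\begin{lemma}\label{parity}
If $U,U'\in\Rep\Gamma$ have opposite parities, then $\Hom_\cS(U,U')=0$.
\end{lemma}

\begin{proof}
A nonzero map gives a nonzero map $e:\one\ra U'\ot U^*$ in $\cS$. Naturality of the half-braiding gives $c(e\ot e)=e\ot e$. As $-1$ acts by $-1$ on $U'\ot U^*$, the nonzero map $e^{\ot r}$ lands in the antisymmetric tensors. These vanish for large $r$.
\end{proof}

Let $\lambda$ be a $\Gamma$-orbit in $\mathbb P^1={\rm Proj}\,A$. Let $f\in A$ be the reduced form with zero set $\lambda$, and let $g\in A$ be an invariant form of positive degree with no zero on $\lambda$. The even $\mathbb Z$-graded algebra $C_t=(A/f^t)[g^{-1}]$ does not depend on $g$. Its idempotents span a copy of the separable algebra $B=B_\lambda$ of functions on $\lambda$.

Let $\cS_\lambda$ be the category of right $B$-modules in $\cS$. It is semisimple and monoidal, although its unit $B$ need not be simple. We write $YY'$ for $Y\ot_BY'$. There are two invertible objects
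$$\sigma=\sigma_\lambda=\mathcal O(1)|_\lambda,\qquad \nu=\nu_\lambda=\text{the conormal bundle of }\lambda.$$
They come from $\Rep\Gamma$, and so commute with all objects of $\cS_\lambda$. For $Y\in\cS_\lambda$ and $t\geq1$, put
$$\cF_t(Y)=Y\ot_BC_t,\qquad\text{so that}\qquad \cF_t(Y)_n\cong\bigoplus_{j=0}^{t-1}Y\nu^j\sigma^n.$$
Let $\cQ$ be the category of finitely generated graded $A$-modules in $\cS$, modulo those that vanish in large degrees. We regard $\cF_t(Y)$ as an object of $\cQ$ by truncation.

\begin{lemma}\label{sheaves}
Finitely generated $A$-modules in $\cS$ are noetherian, and $\cQ$ is a Krull--Schmidt category. Its indecomposable objects are, without repetition, the $S\ot A(n)$ with $S\in\cS$ simple and $n\in\mathbb Z$, and the $\cF_t(Y)$ with $\lambda$ an orbit, $Y\in\cS_\lambda$ simple and $t\geq1$.
\end{lemma}

\begin{proof}
A semisimple module category over $\Rep\Gamma$ is a direct sum of categories of projective representations of subgroups $\Gamma'\subset\Gamma$, each with a fixed cocycle \cite[7.12]{EGNO}. Apply this to $\cS$. An $A$-module in $\cS$ becomes a family of ordinary $A$-modules with compatible projective actions of the groups $\Gamma'$. Thus $\cQ$ is a direct sum of categories of projectively equivariant coherent sheaves on $\mathbb P^1$.

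The torsion subsheaf of such a sheaf and the Harder--Narasimhan filtration of the quotient are equivariant. They split by Grothendieck's theorem, and they split equivariantly by averaging. The semistable bundles are the $S\ot A(n)$.

An indecomposable torsion sheaf is supported on one $\Gamma'$-orbit and is determined by one stalk. Choose a local parameter $z$ which is an eigenvector of the stabilizer. The stalk is a module over the crossed product of some $k[z]/(z^r)$ with the stabilizer. This is a Nakayama algebra, whose radical is generated by $z$. Its indecomposable modules are determined by their tops and lengths, and they give the $\cF_t(Y)$.
\end{proof}

Put $\Phi(M)=\bigoplus_{n\geq0}h^n(M)$.

\begin{proposition}\label{class}
The functor $\Phi$ induces a bijection between the isomorphism classes of $\cT$ and those of $\cQ$. Hence the nonprojective indecomposable objects of $\cC$ are, without repetition, the $\Omega^nS$ and objects $M_t(Y)$, with $n$, $S$, $t$ and $Y$ as in Lemma \ref{sheaves}. Moreover, $h^*(M_t(Y))\cong\cF_t(Y)$ in all degrees.
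\end{proposition}

\begin{proof}
Let $M$ have no projective summands. Then $V=h^0(M)$ is its socle, and $U=M/V$ is semisimple. Let $\phi:U\ra V\ot W$ be the class of this extension. For $n\geq0$ we have exact sequences
\begin{equation}\label{les}
V\ot A_n\ra h^n(M)\ra U\ot A_n\ra V\ot A_{n+1}\ra h^{n+1}(M).
\end{equation}
So $\Phi(M)$ is finitely generated. The case $n=0$ shows that $\phi$ is the kernel of the action $h^0(M)\ot W\ra h^1(M)$. Thus this map determines $M$, and a direct decomposition of it gives one of $M$.

Apply this to $M[n]$, where $n$ is so large that $h^{\geq n}(M)$ is generated in degree $n$. It follows that the class of $\Phi(M)$ in $\cQ$ determines $M$. It also follows that every summand of $\Phi(M)$ in $\cQ$ is the image of a summand of $M$.

Clearly $\Phi(S[n])=S\ot A(n)$. The $\Gamma$-stable line $kf^t\subset A$ gives a morphism $(kf^t)[-t\deg f]\ra\one$ in $\cT$. Multiplication by $f^t$ is injective on $A$, so the cone $M_t(B)$ has image $\cF_t(B)$ in $\cQ$. Since $B$ is separable, $\cF_t(Y)$ is a summand of $Y\ot\cF_t(B)=\Phi(Y\ot M_t(B))$. This proves surjectivity.

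Finally, for $M=M_t(Y)$ the form $g$ gives a morphism $M\ra M[\deg g]$, which is bijective on $h^n$ for large $n$. Its cone therefore vanishes. So $g$ is invertible on all of $h^*(M)$, and the last assertion follows.
\end{proof}

We extend $M_t(Y)$ additively in $Y$. Since $\Phi$ commutes with shifts and with tensoring by $S\in\cS$, we have in $\cT$
\begin{equation}\label{easy}
\begin{gathered}
M_t(Y)[1]\cong M_t(Y\sigma),\\
S\ot M_t(Y)\cong M_t(S\ot Y),\qquad M_t(Y)\ot S\cong M_t(Y\ot S).
\end{gathered}
\end{equation}

\begin{proposition}\label{kunneth}
Let $Y\in\cS_\lambda$ and $Y'\in\cS_{\lambda'}$. Put $M=M_s(Y)$, $M'=M_t(Y')$, $u=\min(s,t)$ and $v=\max(s,t)$. If $\lambda\neq\lambda'$, then $M\ot M'=0$ in $\cT$. If $\lambda=\lambda'$, then
$$M\ot M'\cong M_u(YY')\oplus M_u(YY'\sigma\nu^v)$$
in $\cT$, and the image of $h(M)\ot h(M')\ra h(M\ot M')$ is isomorphic to $h(M_u(YY'))$.
\end{proposition}

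\begin{proof}
Some linear form has no zero on $\lambda$, so $\Phi(M)$ is generated in degree $0$. Hence \eqref{les} gives a resolution
$$0\ra U\ot A(-1)\ra V\ot A\ra\Phi(M)\ra0.$$
Tensor the triangle $V\ra M\ra U\ra V[1]$ with $M'$ and apply $h^*$. Up to sign, the connecting map is the differential of this resolution tensored over $A$ with $h^*(M')$. Choose $g$ without zeros on $\lambda\cup\lambda'$. It is invertible on $h^*(M')$, so we may replace $\Phi(M)$ by its localization $h^*(M)$. We obtain an exact sequence
\begin{equation}\label{kun}
0\ra h^*(M)\ot_Ah^*(M')\xrightarrow{\ \psi\ }h^*(M\ot M')\ra\Tor_1^A(h^*(M),h^*(M'))(1)\ra0.
\end{equation}
The map $\psi$ comes from the lax monoidal structure of $h$, so it is natural in $M$ and $M'$. The image of $h(M)\ot h(M')$ is the degree $0$ part of the first term.

The functors $Y\ot_B-$ and $-\ot_BY'$ are natural direct summands of $Y\ot-$ and $-\ot Y'$. So the outer terms of \eqref{kun} are obtained by applying them to the outer terms for $Y=B_\lambda$ and $Y'=B_{\lambda'}$. The latter vanish if $\lambda\neq\lambda'$. If $\lambda=\lambda'$, we have
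$$C_s\ot_AC_t=C_u,\qquad \Tor^A_1(C_s,C_t)=(f^vA/f^{s+t}A)[g^{-1}]\cong\nu^v\ot_BC_u,$$
and the two actions of $B$ agree. Thus the outer terms are $\cF_u(YY')$ and $\cF_u(YY'\sigma\nu^v)$. By Proposition \ref{class}, it remains to show that $\psi$ splits.

First let $Y=Y'=B$. The first term of \eqref{kun} is even and, because of the shift, the last term is odd. By Lemma \ref{parity}, the image of $\psi$ has a unique complement in each degree. These complements form a submodule, again by Lemma \ref{parity}, because tensoring with $W$ changes the parity. So $\psi$ splits.

It follows that $\psi$ splits for the pair $Y\ot M_s(B)$ and $M_t(B)\ot Y'$. By \eqref{easy} and separability, these objects have $M$ and $M'$ as summands. By naturality, the map $\psi$ for $M$ and $M'$ is a retract of a split monomorphism, so it splits.
\end{proof}

We now restore the projective summands. Identify $G_0(\cS)$ additively with the span of the nonprojective simple objects in $r(\cC)$, and denote its product by $*$. For $a,b\in G_0(\cS)$, let $\pi(a,b)=ab-a*b$. Thus $\pi(S,S')$ is the class of the projective part of $S\ot S'$. Extend $S\mapsto[I(S)]$ to an additive map $I$ on $G_0(\cS)$. Let $p(M)$ be the class of a maximal projective summand of $M$.

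\begin{lemma}\label{proj}
Let $M$ and $N$ have no projective summands, and let $\bar M,\bar N\in G_0(\cS)$ be the sums of their composition factors. Then
$$p(M\ot N)=\pi(\bar M,\bar N)+I\big(\ker(h(M)\ot h(N)\ra h(M\ot N))\big).$$
\end{lemma}

\begin{proof}
The multiplicity of $I(S)$ in an object $Z$ is $\dim\Hom_\cC(S,Z)-\dim\Hom_\cT(S,Z)$. Given an exact sequence $0\ra Z'\ra Z\ra Z''\ra0$, the connecting maps to $\Ext^1(S,Z')$ have the same image in $\cC$ and in $\cT$. Comparing the two long exact sequences gives
$$p(Z)=p(Z')+p(Z'')+I\big(\ker(h(Z')\ra h(Z))\big).$$
Apply this to $0\ra V\ot N\ra M\ot N\ra U\ot N\ra0$, where $V$ is the socle of $M$. If $N$ is semisimple, the kernel is zero, so $p(M\ot N)=\pi(\bar M,\bar N)$. By symmetry the same holds if $M$ is semisimple. Substituting this for $p(V\ot N)$ and $p(U\ot N)$ gives the general case.
\end{proof}

Define elements of $G_0(\cS)$ by
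$$\beta_t(Y)=\sum_{j=0}^{t-1}[Y\nu^j],\qquad \gamma_t(Y)=\beta_t(Y)+\beta_t(Y\sigma^{-1})*[E].$$
The first is the socle of $M_t(Y)$. The second is the sum of its composition factors. Indeed, the quotient by the socle is the kernel of the surjection $h^0\ot W\ra h^1$, and $B\ot W\cong\sigma\oplus(\sigma^{-1}\ot E)$. Put $z_t(Y)=[M_t(Y)]\in r(\cC)$.

\begin{theorem}\label{products}
Let $S\in\cS$, $Y\in\cS_\lambda$, $Y'\in\cS_{\lambda'}$, $u=\min(s,t)$ and $v=\max(s,t)$. Then
\begin{gather}
[S]\,z_t(Y)=z_t(S\ot Y)+\pi(S,\gamma_t(Y)),\label{R1}\\
z_t(Y)\,[S]=z_t(Y\ot S)+\pi(\gamma_t(Y),S),\label{R2}\\
\begin{aligned}
z_s(Y)z_t(Y')={}&\pi(\gamma_s(Y),\gamma_t(Y'))+I(\beta_s(Y)*\beta_t(Y'))\\
&+\delta_{\lambda\lambda'}\big(z_u(YY')+z_u(YY'\sigma\nu^v)-I(\beta_u(YY'))\big).
\end{aligned}\label{R3}
\end{gather}
\end{theorem}

\begin{proof}
The nonprojective parts are given by \eqref{easy} and Proposition \ref{kunneth}. The projective parts are given by Lemma \ref{proj}. The kernel in that lemma is zero for \eqref{R1} and \eqref{R2}. For \eqref{R3} it is determined by the last assertion of Proposition \ref{kunneth}.
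\end{proof}

\section{\bf Generators and relations for the Green ring}

Let $r_p$ be the span of the simple and the projective objects in $r(\cC)$. It is a subring of finite rank. The remaining products are handled by the element
$$\omega=[\Omega^{-1}\one]-[I(\one)],$$
a device known from group algebras (cf.\ \cite{BP}).

\begin{lemma}\label{omega}
The element $\omega$ is a central unit, and $\omega[M]=[\Omega^{-1}M]-[I(M)]$ for all $M$. For $S\in\cS$ and $n\geq1$,
\begin{align*}
[\Omega^{-n}S]&=\omega^n[S]+\sum_{j=0}^{n-1}(-1)^{n-1-j}\,[I(S\ot A_j)],\\
[\Omega^{n}S]&=\omega^{-n}[S]+\sum_{j=0}^{n-1}(-1)^{n-1-j}\,[P(S\ot A_j^*)],
\end{align*}
where the products $S\ot A_j$ and $S\ot A_j^*$ are taken in $\cS$.
\end{lemma}

\begin{proof}
Tensor $0\ra\one\ra I(\one)\ra\Omega^{-1}\one\ra0$ with $M$ on either side. Schanuel's lemma gives $\omega[M]=[M]\omega=[\Omega^{-1}M]-[I(M)]$. Dually, $\omega'=[\Omega\one]-[P(\one)]$ satisfies $\omega'[M]=[\Omega M]-[P(M)]$. Both elements act by $-1$ on projective classes, and $\omega\omega'=1$. The formulas follow by induction, since $\Omega^{-j}S$ has socle $S\ot A_j$ and $\Omega^jS$ has top $S\ot A_j^*$.
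\end{proof}

\begin{theorem}\label{main}
Let $\cC$ be Kleinian. In characteristic zero this includes every tame finite tensor category with the stable Chevalley property which is braided or satisfies $J^3=0$. Then $r(\cC)$ is the ring generated by $r_p$, a central unit $\omega$, and symbols $z_t(Y)$ for $t\geq1$, $\lambda\in\mathbb P^1/\Gamma$ and $Y\in G_0(\cS_\lambda)$. The symbols are additive in $Y$. The remaining defining relations are \eqref{R1}--\eqref{R3} and
\begin{gather*}
\omega Q=-Q,\qquad Q\,z_t(Y)=Q\,\gamma_t(Y),\qquad z_t(Y)\,Q=\gamma_t(Y)\,Q,\\
\omega\, z_t(Y)=z_t(Y\sigma)-I(\beta_t(Y)),
\end{gather*}
where $Q$ runs over the classes of indecomposable projectives. A $\mathbb Z$-basis is
$$\{Q\}\ \cup\ \{\omega^n[S]\mid n\in\mathbb Z,\ S\in\cS\text{ simple}\}\ \cup\ \{z_t(Y)\mid t\geq1,\ Y\in\cS_\lambda\text{ simple},\ \lambda\in\mathbb P^1/\Gamma\}.$$
\end{theorem}

\begin{proof}
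The assertion about characteristic zero is Proposition \ref{klein}. The relations hold in $r(\cC)$ by Theorem \ref{products}, Lemma \ref{omega} and \eqref{easy}. The displayed set is a basis of $r(\cC)$ by Proposition \ref{class} and Lemma \ref{omega}.

Let $R'$ be the ring defined by the presentation. In $R'$ we have $\omega^{-1}Q=-Q$ and
$$\omega^{-1}z_t(Y)=z_t(Y\sigma^{-1})-I(\beta_t(Y\sigma^{-1})).$$
Together with the defining relations, this shows that the span of the displayed elements is closed under multiplication. It contains all generators, so it equals $R'$. Thus the homomorphism $R'\ra r(\cC)$ takes a spanning family to a basis, and it is an isomorphism.
\end{proof}

\begin{remark}
The ring $r(\cC)$ is not finitely generated, since the basis elements involving only a given finite set of orbits span a proper subring. In characteristic zero, every finite $\Gamma\subset GL_2(k)$ containing $-1$ occurs, already for the supergroup $\Gamma\ltimes k^{0|2}$.
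\end{remark}

\section{\bf The Green rings of Drinfeld doubles}

\subsection{Modules over the double}

Let $G$ be a finite group of order invertible in $k$. Let $\cB$ be the braided fusion category of Yetter--Drinfeld modules over $kG$. Its twist $\theta$ acts on $M_g$ by $g$. Let $0\neq V\in\cB$ have a finite dimensional Nichols algebra $R$, and put $H=R\#kG$.

We identify $D(H)$-modules with Yetter--Drinfeld modules over $R$ in $\cB$ \cite{Be}. Such a module is an object $M\in\cB$ with morphisms $x:V\ot M\ra M$ and $\xi:M\ra V\ot M$, the degree one parts of the action and the coaction. They satisfy
\begin{equation}\label{yd}
\xi x=1-c_{M,V}c_{V,M}+(1\ot x)(c_{V,V}\ot1)(1\ot\xi)
\end{equation}
and the Nichols relations. The latter say that the $j$-th iterate of $x$ vanishes on $\ker\mathfrak S_j\ot M$, and the $j$-th iterate of $\xi$ lands in ${\rm im}\,\mathfrak S_j\ot M$. Here $\mathfrak S_j$ is the quantum symmetrizer on $V^{\ot j}$.

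Placing $V$ in degree $1$ makes $D(H)=R\ot D(G)\ot R^*$ a graded algebra with a triangular decomposition. We use the following facts on graded modules \cite{HN, Va}. A simple object $S\in\cB$, placed in some degree, gives a Verma module $\Delta(S)=R\ot S$ with $\xi S=0$. It also gives a coinduced module $\nabla(S)$ with the same graded character in $\cB$. The top of $\Delta(S)$ and the socle of $\nabla(S)$ are the same simple module $L(S)$, whose lowest degree part is $S$. Every simple module arises in this way. The projective cover $P_S$ of $L(S)$ has a Verma filtration in which $\Delta(T)$ occurs $[\Delta(T):L(S)]$ times. We extend $L(S)$ and $P_S$ additively in $S$.

\subsection{Rank one}

Let $a\in G$ be central, and let $\chi$ be a character of $G$ such that $q=\chi(a)$ has order $n\geq2$. Let $\alpha\in k$, with $\alpha=0$ unless $\chi^n=1$. The Hopf algebra $H_\alpha$ is generated by $G$ and $x$, with
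$$gx=\chi(g)xg,\qquad x^n=\alpha(1-a^n),\qquad \triangle(x)=x\ot1+a\ot x.$$
In characteristic zero these are all the finite dimensional pointed Hopf algebras of rank one \cite{KR}.

It is known that $H_\alpha$ is a cocycle deformation of $H_0$ (cf.\ \cite{Bi}). Indeed, the algebra generated by $G$ and $y$, with $gy=\chi(g)yg$ and $y^n=\alpha$, is a cleft bi-Galois object. The two coactions are $y\mapsto x\ot1+a\ot y$ and $y\mapsto y\ot1+a\ot x$. A cocycle deformation does not change the tensor category of comodules, nor therefore its centre. So we may assume that $\alpha=0$.

Then $V=X$ is one dimensional, with group degree $a$ and action $\chi$. Let $\hat\chi$ act on $M_g$ by $\chi(g)$. We may view $x$ and $\xi$ as operators with
$$\xi x-qx\xi=1-a\hat\chi,\qquad x^n=\xi^n=0.$$
On a tensor product they act by $x\ot1+a\ot x$ and $\xi\ot1+\hat\chi\ot\xi$. The operator $a\hat\chi$ acts on a simple $S\in\cB$ by a scalar $\kappa(S)$. This scalar is multiplicative under tensor products, and $\kappa(X)=q^2$. Define $l(S)\in\{1,\dots,n\}$ by $\kappa(S)=q^{1-l(S)}$ if $\kappa(S)^n=1$, and by $l(S)=n$ otherwise. We write tensor products in $\cB$ by juxtaposition.

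\begin{lemma}\label{pims}
Let $l=l(S)$. Then $L(S)=\bigoplus_{i<l}X^iS$ in $\cB$. If $l=n$, then $P_S=\Delta(S)=L(S)$. If $l<n$, then $P_S$ has Verma factors $\Delta(S)$ and $\Delta(X^{l-n}S)$, and its Loewy layers are
$$L(S),\qquad L(X^lS)\oplus L(X^{l-n}S),\qquad L(S).$$
\end{lemma}

\begin{proof}
For $s\in S\subset\Delta(S)$, induction gives
$$\xi x^is=(1+q+\dots+q^{i-1})(1-q^{i-1}\kappa(S))\,x^{i-1}s.$$
So $\Delta(S)$ is simple if $l=n$. Otherwise its radical is $L(X^lS)$, and $l(X^lS)=n-l$. Reciprocity now gives the Verma factors of $P_S$. For $l<n$, the modules $\Delta(S)$ and $\nabla(X^{l-n}S)$ have length two and top $L(S)$. Hence both middle factors lie in the top of the radical of $P_S$. Since $P_S$ has length four and a simple socle, its layers are as stated.
\end{proof}

The next formula is known for generalized Taft algebras \cite{EGST1, CMS}.

\begin{proposition}\label{simples}
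Let $S,S'\in\cB$ be simple. Put $l=l(S)$, $l'=l(S')$ and $m=\max(0,l+l'-n)$. Let $l_i$ be the common value of $l(\cdot)$ on the simple summands of $X^iSS'$. Then
$$L(S)\ot L(S')\cong\bigoplus_{m\leq i<\min(l,l')}L(X^iSS')\ \oplus\bigoplus_{0\leq i<m,\ i+l_i\geq n}P_{X^iSS'}.$$
\end{proposition}

\begin{proof}
Let $M$ be the tensor product. With $(j)=1+X+\dots+X^{j-1}$, we have
$$(l)(l')=\sum_{m\leq i<\min(l,l')}X^i\,(l+l'-1-2i)+(m)(n).$$
So $M$ has the graded character of $M'\oplus\bigoplus_{i<m}\Delta(X^iSS')$, where $M'$ is the first sum in the statement. We claim that $M\cong M'\oplus M''$ with $M''$ projective. If $l=n$ or $l'=n$, then $M'=0$ and $M$ is projective. So let $l,l'<n$.

Call the midpoint of the degrees of a graded module its centre. By Lemma \ref{pims}, a nonsplit extension of graded simple modules joins modules whose centres differ and whose $l$-values add up to $n$. The factors of $M'$ have the same centre as $M$, and $l$-values at most $n-m-1$. By the proof of Lemma \ref{pims}, every other factor of $M$ either has that centre and $l$-value greater than $n-m$, or has $l$-value less than $m$. Hence $M'$ splits off, with a complement $M''$ of dimension $mn\dim(SS')$.

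In the $q$-binomial expansion of $x^{n-1}$ on a tensor product, all coefficients are nonzero. The term $x^{n-l'}a^{l'-1}\ot x^{l'-1}$ shows that $x^{n-1}$ is injective on $\bigoplus_{i<m}x^iS\ot S'$. As $x^{n-1}M'=0$, the module $M''$ is free over $k[x]/(x^n)$. The same argument, starting from the highest degrees, shows that it is free over $k[\xi]/(\xi^n)$.

Suppose that $M''$ has a nonprojective indecomposable graded summand $Z$. By freeness, the lowest degree part of $Z$ lies in $\xi^{n-1}Z$, and $x^{n-1}$ is injective on it. So $x^{n-1}\xi^{n-1}Z\neq0$. But $Z$ has Loewy length at most two, and both operators kill its composition factors. This contradiction proves the claim.

The Verma factors of $M''$ are determined by its character. They are the $\Delta(X^iSS')$ with $0\leq i<m$. A factor with index $i$ which is the top of an indecomposable projective summand has $i+l_i-n\geq0$. A factor which is the other Verma factor of such a summand has $i+l_i<m\leq n$. This identifies $M''$.
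\end{proof}

Put $W_1=L(X)$ and $W_2=L(X^{1-n})$. Let $e$ be the order of $X^n$, that is, the least common multiple of the orders of $a^n$ and $\chi^n$. Let $B=\bigoplus_{j<e}X^{nj}$ be the group algebra of $\langle X^n\rangle$, an algebra both in $\cB$ and in $\cS$. Let $\bar\cS$ be the category of $B$-modules in $\cS$.

\begin{theorem}\label{doubles}
Let $G$ be any finite group of order invertible in $k$. The category of $D(H_\alpha)$-modules is Kleinian, with $\Gamma$ cyclic of order $2e$ and $E=\one$. Its indecomposable objects are given by Lemma \ref{pims} and Proposition \ref{class}. Its Green ring is the commutative ring presented in Theorem \ref{main}, where $r_p$ and $\pi$ are given by Lemma \ref{pims} and Proposition \ref{simples}, and the orbits have the following data:
$$\begin{array}{c|ccc}
\lambda&\cS_\lambda&\sigma_\lambda&\nu_\lambda\\ \hline
0&\cS&W_2&X^n\\
\infty&\cS&W_1&X^{-n}\\
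\lambda\in k^\times/\{\zeta\mid\zeta^e=1\}&\bar\cS&W_1\ot B&B
\end{array}$$
The simple objects of $\bar\cS$ are the $L(S)$, where $S$ is a simple $B$-module in $\cB$ with $l(S)<n$. Their products are given by the first sum in Proposition \ref{simples}, with $S\ot_BS'$ in place of $SS'$.
\end{theorem}

\begin{proof}
Lemma \ref{pims} and Proposition \ref{simples} give $J^3=0$, the stable Chevalley property, and $W=W_1\oplus W_2$. They also give $W_1\ot W_2\cong\one$ and $W_1\ot W_1\cong X^n$ in $\cS$. In particular $d(W)=2$.

Since the category is braided, $c_{W,W}^2=1$. By \eqref{comm}, the $+1$ eigenspace of $c_{W,W}$ lies in the invertible object $E$. This eigenspace contains a copy of $W_1\ot W_2$, so $W_1$ has self-braiding $-1$. Hence $W_1$ has even order, and this order is $2e$. It generates the symmetric category $\Rep(\Gamma,-1)$, where $\Gamma=\{{\rm diag}(\zeta,\zeta^{-1})\mid\zeta^{2e}=1\}$.

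Let $0$ be the zero of the coordinate spanning $W_1$. It is a fixed point, with $\sigma=W_2$ and $\nu=W_1\ot W_2^*$. The point $\infty$ is similar. All other points have stabilizer $\{\pm1\}$. This gives the table.

The operators $x$ and $\xi$ vanish on $B$, so $L(S)\ot B=L(S\ot B)$. This identifies the simple objects of $\bar\cS$. Now place $B$ in degree $0$. The decomposition $M'\oplus M''$ in the proof of Proposition \ref{simples} is determined by centres and $l$-values. So it is preserved by the actions of $B$, and passes to $L(S)\ot_BL(S')$. The same character identity, read in the Grothendieck ring of $B$-modules in $\cB$, then identifies the nonprojective part.
\end{proof}

For abelian groups the presentation becomes shorter. In $r_p$ put
$$\tau=[X^n],\qquad w_i=[W_i],\qquad \rho=[P_\one]+w_1w_2-1.$$
Define elements $(\sigma_\lambda,\sigma_\lambda^*,\nu_\lambda,b_\lambda)$ of $r_p$ to be $(w_2,w_1,\tau,1)$ for $\lambda=0$, $(w_1,w_2,\tau^{-1},1)$ for $\lambda=\infty$, and $(w_1,w_2,1,\sum_{j<e}\tau^j)$ otherwise. Put $\beta_{t,\lambda}=b_\lambda\sum_{j<t}\nu_\lambda^j$.

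\begin{corollary}\label{abelian}
Suppose that $\langle X^n\rangle$ acts freely on the simple objects of $\cB$, as it does when $G$ is abelian. Then $r(D(H_\alpha))$ is the quotient of the commutative ring $r_p[\omega^{\pm1},z_{t,\lambda}\mid t\geq1,\ \lambda\in\mathbb P^1/\Gamma]$ by the relations
$$\begin{array}{ll}
\omega Q=-Q,\quad z_{t,\lambda}Q=\beta_{t,\lambda}(1+\sigma^*_\lambda)Q&(Q\text{ projective}),\\[2pt]
\omega z_{t,\lambda}=\sigma_\lambda z_{t,\lambda}-\beta_{t,\lambda}\rho,&\\[2pt]
\tau z_{t,\lambda}=z_{t,\lambda}&(\lambda\neq0,\infty),\\[2pt]
z_{s,\lambda}z_{t,\lambda'}=\beta_{s,\lambda}\beta_{t,\lambda'}\rho&(\lambda\neq\lambda'),\\[2pt]
z_{s,\lambda}z_{t,\lambda}=(1+\sigma_\lambda\nu_\lambda^t)z_{s,\lambda}+\beta_{s,\lambda}(\beta_{t,\lambda}-1)\rho\quad&(s\leq t).
\end{array}$$
\end{corollary}

\begin{proof}
Take $z_{t,\lambda}=z_t(B_\lambda)$. Its socle is $\beta_{t,\lambda}$ and its top is $\beta_{t,\lambda}\sigma_\lambda^*$. The form $\pi$ is linear over $\mathbb Z[\tau]$, vanishes when one argument is $1$, and satisfies $\pi(w_1,w_2)=w_1w_2-1$. So \eqref{R1} gives
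$$z_t(\sigma\nu^j)=\nu_\lambda^j\big(\sigma_\lambda z_{t,\lambda}-\beta_{t,\lambda}(w_1w_2-1)\big).$$
Substituting this into the relations of Theorem \ref{main} gives the stated ones.

By freeness, the simple objects of $\bar\cS$ are the $S\ot B$, with $S\in\cS$ simple and taken modulo $\langle X^n\rangle$. The quotient ring is spanned by the $Q$, the $\omega^n[S]$ and the $[S]z_{t,\lambda}$, where $S$ is taken modulo $\langle X^n\rangle$ if $\lambda\neq0,\infty$. By \eqref{R1} and Theorem \ref{main}, these elements map to a basis.
\end{proof}

\begin{remark}
For $H_4$ we have $e=1$, $w_1=w_2$ and $\rho=[P_\one]$. The corollary then recovers \cite[Theorem 3.9]{Ch}, whose generators $X_{t,\eta}$ are the $z_{t,\lambda}$. For Taft algebras in characteristic different from two, it recovers \cite[Theorem 3.10]{SMLC}.
\end{remark}

\subsection{Higher rank}

Wildness of pointed Hopf algebras has been studied through support varieties, for instance in \cite{FW}. For doubles, the Ext quiver is enough.

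\begin{theorem}\label{wild}
Let ${\rm char}(k)=0$, and let $H$ be a cocycle deformation of $R\#kG$, where $R$ is the finite dimensional Nichols algebra of $V\neq0$. Then $D(H)$ is tame if $\dim V=1$, and wild otherwise.
\end{theorem}

\begin{proof}
We may assume that $H=R\#kG$. The case $\dim V=1$ follows from Theorem \ref{doubles} and Lemma \ref{sep}. Suppose that $D(H)$ is not wild. We use only its graded Ext quiver $\mathcal G$, which is defined over a number field, so we may take $k=\mathbb C$.

{\it Step 1: $\mathcal G$ is symmetric.} Give $V$ and a graded module $M$ invariant Hermitian inner products, with orthogonal homogeneous components for both gradings. The braidings are then unitary. Put $\xi'=-(c_{M,V}c_{V,M})^{-1}\xi$. By naturality and the hexagon identity, \eqref{yd} becomes
$$\xi'x=1-(c_{M,V}c_{V,M})^{-1}+(1\ot x)(c_{V,V}^{-1}\ot1)(1\ot\xi').$$
Taking adjoints shows that the pair $(\xi'^\dagger,x^\dagger)$ satisfies \eqref{yd}.

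This pair also satisfies the Nichols relations. First, $\xi'=-(\theta_V\ot\theta_M)\xi\theta_M^{-1}$, so the iterates of $\xi'$ still land in ${\rm im}\,\mathfrak S_j\ot M$. Second, $\mathfrak S_j^\dagger=T^{-1}\mathfrak S_j$, where $T$ is the positive lift of the longest permutation. Hence ${\rm im}\,\mathfrak S_j=(\ker\mathfrak S_j)^\perp$.

We obtain an exact conjugate-linear duality which preserves graded characters, and so fixes the simple modules. Thus $\mathcal G$ may be regarded as an undirected graph.

{\it Step 2: every nonprojective vertex has a neighbour of larger lowest degree.} This is clear for $L(S)$ if $\Delta(S)$ is not simple. Let $N$ be the top degree of $R$. Define the width of a graded module as its highest degree minus its lowest degree. Every simple module has width at most $N$. Every nonzero submodule of $\Delta(S)$ contains $R_N\ot S$, so $\Delta(S)$ is simple exactly when $L(S)$ has width $N$.

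Suppose that $L=\Delta(S)$ is simple. Then $L^*$ is a Verma module too. By the universal property of Verma modules, a neighbour $L'$ of $L$ has smaller lowest degree than $L$. Applying this to $L^*$ shows that $L'$ also has larger highest degree than $L$. So $L'$ has width greater than $N$, which is impossible. Hence $L$ has no neighbours, and it is projective.

{\it Step 3: the nontrivial components of $\mathcal G$ are lines, along which the lowest degree is strictly monotone.} The separated quiver of $D(H)$ is the quotient of the bipartite double of $\mathcal G$ by the degree shifts. By Step 2, the nontrivial components of this double are infinite. So no nontrivial component of the separated quiver is a tree. As $D(H)$ is not wild, they are all cycles. Thus every nonprojective vertex of $\mathcal G$ has valency two.

An infinite component of $\mathcal G$ is preserved by a nonzero shift. So it is a line, on which that shift acts as a translation, and the lowest degree tends to $-\infty$ at one end. If it failed to decrease at some step towards that end, Step 2 would force it to increase at all further steps. This proves the assertion.

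{\it Step 4: $\dim V=1$.} The radical of $\Delta(\one)=R$ is generated by $V$, so it maps onto $L(V)$. By Step 3, $\one$ has just one edge to a vertex of larger lowest degree. Hence $V$ is simple in $\cB$.

Let $S$ be a simple summand of the $G$-module $\bigoplus_g{\rm End}(V_g)\subset V^*\ot V$, placed in degree $0$. Then $V\ot S$ contains a copy of $V$. Since $\theta_S=1$ and $\theta_V$ is a scalar, the double braiding is the identity on this copy. By \eqref{yd}, $\xi$ kills it in $\Delta(S)$. So $L(V)$, with $V$ in degree $1$, is a composition factor of both $\Delta(S)$ and $\Delta(\one)$. Thus $L(S)$ and $\one$ lie on the same line and have the same lowest degree, which forces $S=\one$. Therefore $\bigoplus_g{\rm End}(V_g)={\rm End}_\cB(V)=k$, and $\dim V=1$.
\end{proof}

\begin{corollary}
Let ${\rm char}(k)=0$, and let $H$ be a nonsemisimple finite dimensional pointed Hopf algebra with an abelian group of group-like elements. Then either $D(H)$ is wild, or $H$ has rank one and $r(D(H))$ is given by Corollary \ref{abelian}.
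\end{corollary}

\begin{proof}
Every such $H$ is a cocycle deformation of the bosonization of the Nichols algebra of its infinitesimal braiding \cite{An, AG}. So Theorem \ref{wild} applies.
\end{proof}

\end{document}
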